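# Next-to-leading-order curvature effects in gravitational waves from inspiralling black hole binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** In scalar Gauss-Bonnet gravity, the radiation from a black hole binary depends on the scalar charges of the holes and, separately, on the quadratic curvature interaction between them. The second effect has been known in the radiation only at leading order. We compute it at next-to-leading order for nonspinning circular binaries with arbitrary masses, charges and coupling function. We obtain the curvature terms in the tensor waveform and flux through fourth post-Newtonian (4PN) order, and in the scalar flux through 3PN order. For black holes at small coupling, this completes the leading curvature term in the phase for all mass ratios and gives the next term for equal masses.

***Introduction.*** Gravitational waves (GWs) from black hole (BH) binaries are sensitive to higher-curvature corrections to General Relativity (GR). Scalar Gauss-Bonnet (sGB) gravity is a standard example. It couples a scalar field to the Gauss-Bonnet (GB) invariant, keeps second-order field equations, and gives BHs a scalar charge.

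The leading effect on the inspiral is dipole radiation from these charges [1]. Effects of the charges alone are shared with scalar-tensor (ST) theories, for which high-order fluxes and tidal corrections are available [2–4]. What distinguishes sGB gravity is the set of terms that contain the GB interaction explicitly. We call them *GB terms*.

Julié and Berti found the leading-order (LO) GB term in the Lagrangian [5]. Shiralilou, Hinderer, Nissanke, Ortiz and Witek computed the LO GB terms in the waveforms and phasing [6,7]. These were revisited in [8,9], and a complete inspiral-merger-ringdown model has since been built [10]. The conservative GB terms are now known to third post-Minkowskian order [11]. To our knowledge, the radiative ones have not been computed beyond LO.

Here we take three steps:

(i) We reduce the GB action at next-to-leading order (NLO) to worldline terms and one bulk integral, in a form that generates both the dynamics and the radiation.

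(ii) We obtain the NLO mass quadrupole, scalar dipole and scalar quadrupole, and all other multipoles at LO.

(iii) We derive the fluxes, modes and phasing. The NLO scalar dipole enters the phase at the same order as the LO quadrupole, so it is needed even for the leading GB term in the phase of a BH binary.

We set $G=c=1$ and count post-Newtonian (PN) orders by powers of the orbital velocity relative to the quadrupole flux. The LO GB terms in the tensor flux, called 1PN in [6], are then 3PN.

***Black hole binaries in scalar Gauss-Bonnet theory.*** The action is

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R-2(\nabla\phi)^2+\alpha f(\phi)\mathcal R_{GB}\big]-\sum_{A=1,2}\int M_A(\phi)\,d\tau_A .\tag{1}
$$

At the background value $\phi_0$, let $m_A=M_A$, $\alpha_A=d\ln M_A/d\phi$, $\beta_A=d\alpha_A/d\phi$, $\lambda=\alpha f'$ and $\lambda\kappa=\alpha f''$. For orbital frequency $\Omega$ we define

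$$
\begin{gathered}
m=m_1+m_2,\quad X_A=\frac{m_A}{m},\quad \eta=X_1X_2,\quad X_{12}=X_1-X_2,\quad \alpha_\pm=\alpha_1\pm\alpha_2,\\
\bar\alpha=1+\alpha_1\alpha_2,\quad \bar\gamma=-\frac{2\alpha_1\alpha_2}{\bar\alpha},\quad B=\frac{X_1\alpha_1^2\beta_2+X_2\alpha_2^2\beta_1}{\bar\alpha^2},\\
x=(\bar\alpha m\Omega)^{2/3},\qquad \epsilon=\frac{\lambda}{\bar\alpha^4m^2}.
\end{gathered}\tag{2}
$$

At separation $r$, each GB vertex costs a factor $\lambda m/r^3\sim\epsilon x^3$. Terms with two vertices are therefore far beyond NLO, and we need not assume that the coupling or the charges are small. A vertex in the wave zone costs $\epsilon x^{9/2}$. Tails and radiation reaction correct each multipole at relative order $x^{3/2}$. Neither affects the NLO moments.

Without the GB interaction, the 1PN fields obey [12]

$$
\begin{gathered}
ds^2=-e^{-2U}dt^2-8\mathbf A\cdot d\mathbf x\,dt+e^{2U}d\mathbf x^2,\qquad \dot U+\nabla\cdot\mathbf A=0,\\
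\Box U=-4\pi\sum\mu_A\delta_A,\qquad \nabla^2\mathbf A=-4\pi\sum m_A\mathbf v_A\delta_A,\qquad \Box\psi=4\pi\sum q_A\delta_A .
\end{gathered}\tag{3}
$$

Here $\psi=\phi-\phi_0$, $\delta_A$ is the Dirac function at the position $\mathbf y_A$ of body $A$, and

$$
\mu_A=m_A\big(1+\tfrac32v_A^2-U+\alpha_A\psi\big),\qquad
q_A=m_A\big[\alpha_A(1-\tfrac12v_A^2-U)+(\alpha_A^2+\beta_A)\psi\big].\tag{4}
$$

We use dimensional regularization, so self-fields on a worldline, scaleless integrals and surface terms vanish. No integral below has a pole.

We combine two standard ideas. First, the multipole moments are the couplings of the binary to a weak external wave in the effective action [13]. We therefore add a regular homogeneous solution $(U_e,\mathbf A_e,\psi_e)$ to the fields.

Second, to first order a perturbation changes the stationary action by its value on the unperturbed solution, as used for tides in [14]. The required quantity is thus

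$$
L_{GB}=\frac1{16\pi}\int d^3x\sqrt{-g}\,F\,\mathcal R_{GB},\qquad F(\psi)=\alpha[f(\phi)-f(\phi_0)],\tag{5}
$$

evaluated on the ST solution. We may simplify it with the ST field equations and equations of motion, provided that the external wave is kept in them.

***The Gauss-Bonnet action at next-to-leading order.*** Let $G_{ij}$ and $D_i$ be the Einstein tensor and covariant derivative of the constant-time slices, and let $\mathbf H=\nabla\times\mathbf A$. Indices on $U$, $\psi$ and $F$ denote partial derivatives. Splitting the Riemann tensor into $3\times3$ blocks gives, to NLO,

$$
\begin{gathered}
\mathcal R_{GB}=8\,(G^{ij}E_{ij}-B_{ij}B_{ji}),\\
E_{ij}=e^{U}D_iD_je^{-U}-\delta_{ij}\ddot U-4\partial_{(i}\dot A_{j)},\qquad B_{ij}=\varepsilon_{ikj}\dot U_k+2\partial_jH_i .
\end{gathered}\tag{6}
$$

Computing $G_{ij}$ directly would require the 2PN spatial metric. We use instead the spatial Einstein equation,

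$$
G_{ij}-E_{ij}+\delta_{ij}E_{kk}=8\pi T_{ij}+2\psi_i\psi_j-\delta_{ij}(\nabla\psi)^2,
$$

with $T_{ij}=\sum m_Av_A^iv_A^j\delta_A$. Since $e^UD_iD_je^{-U}=-U_{ij}+3U_iU_j-\delta_{ij}(\nabla U)^2$, it yields

$$
\begin{aligned}
G_{ij}={}&-U_{ij}+\delta_{ij}\nabla^2U+3U_iU_j+2\psi_i\psi_j-\delta_{ij}\big[(\nabla U)^2+(\nabla\psi)^2+2\ddot U\big]\\
&-4\partial_{(i}\dot A_{j)}+8\pi T_{ij}.
\end{aligned}\tag{7}
$$

Integrating by parts with $D^iG_{ij}=0$ turns Eq. (5) into

$$
2\pi L_{GB}=\int d^3x\Big\{e^{-2U}G_{ij}F_iU_j-\lambda\psi\big[G_{ij}(\delta_{ij}\ddot U+4\partial_i\dot A_j)+B_{ij}B_{ji}\big]\Big\}.\tag{8}
$$

Consider first the terms without time derivatives, $\mathbf A$ or $T_{ij}$. Writing $U_{ij}U_j=\frac12\partial_i(\nabla U)^2$ and integrating by parts once more, they become

$$
\begin{gathered}
e^{-2U}F'\big[\tfrac12(\nabla U)^2\nabla^2\psi+\nabla^2U\,\nabla U\cdot\nabla\psi\big]+\mathcal Q,\\
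\mathcal Q=\lambda\big[(\nabla U)^2+(\nabla\psi)^2\big]\nabla U\cdot\nabla\psi+\tfrac12\lambda\kappa(\nabla U)^2(\nabla\psi)^2 .
\end{gathered}\tag{9}
$$

We now put $\nabla^2=\Box+\partial_t^2$ in the first line. The $\partial_t^2$ pieces and the rest of Eq. (8) are cubic in the fields and proportional to $\lambda$. One of them, $8\pi T_{ij}\psi_iU_j$, is already supported on the worldlines. The others reduce as follows, where $\simeq$ means equality up to total derivatives and $Z=2U\nabla\psi\cdot(\nabla\ddot U+\nabla^2\dot{\mathbf A})$:

$$
\begin{aligned}
-4\partial_{(i}\dot A_{j)}\psi_iU_j-4\psi G_{ij}\partial_i\dot A_j&\simeq4\dot{\mathbf A}\cdot(\nabla\psi\,\nabla^2U+\nabla U\,\nabla^2\psi)+Z,\\
-2\psi\ddot U\nabla^2U-\psi B_{ij}B_{ji}&\simeq2\dot U\dot\psi\nabla^2U+(\dot U^2-2H^2)\nabla^2\psi+4\nabla\psi\cdot(\mathbf H\times\nabla^2\mathbf A),\\
\tfrac12\ddot\psi(\nabla U)^2-\ddot U\,\nabla U\cdot\nabla\psi+Z&\simeq\tfrac12\dot U^2\nabla^2\psi-\dot U\dot\psi\nabla^2U+2(\dot\psi\nabla U-\dot U\nabla\psi)\cdot\nabla^2\mathbf A .
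\end{aligned}\tag{10}
$$

These follow from the gauge condition and the identities

$$
\begin{gathered}
\nabla\times\mathbf H=-\nabla\dot U-\nabla^2\mathbf A,\qquad
2c\,\nabla a\cdot\nabla b\simeq ab\nabla^2c-ac\nabla^2b-bc\nabla^2a,\\
B_{ij}B_{ji}=2(\nabla\dot U)^2+4\nabla\dot U\cdot\nabla^2\mathbf A+4\partial_i\partial_j(H_iH_j).
\end{gathered}
$$

In the sum $Z$ cancels, and every remaining cubic term contains a Laplacian that Eq. (3) replaces by a point source. With $\mathbf g=\nabla U+4\dot{\mathbf A}$, we find

$$
\boxed{\begin{aligned}
L_{GB}=\sum_A F'e^{-2U}\Big\{&q_A\big[g^2+3\dot U^2-4H^2\big]-2\mu_A\big[(\mathbf g+4\mathbf H\times\mathbf v_A)\cdot\nabla\psi+\dot U\dot\psi\\
&+2\dot\psi\,\mathbf v_A\!\cdot\!\nabla U-2\dot U\,\mathbf v_A\!\cdot\!\nabla\psi-2(\mathbf v_A\!\cdot\!\nabla U)(\mathbf v_A\!\cdot\!\nabla\psi)\big]\Big\}_{\mathbf y_A}+\frac1{2\pi}\int\mathcal Q\,d^3x .
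\end{aligned}}\tag{11}
$$

This holds for any orbit and any number of bodies, with the external wave included.

***Gravitational and scalar radiation.*** For a circular orbit, write $\mathbf y_A=z_A\mathbf n$ with $z_1-z_2=r$, and use signed speeds $v_A=\Omega z_A$. The exchange $1\leftrightarrow2$ swaps the body parameters and sends $z_1\leftrightarrow-z_2$. We abbreviate $[Y]_\pm=Y\pm(1\leftrightarrow2)$ and

$$
c_1=\alpha_1+2\alpha_2,\qquad p_1=(\kappa+\alpha_1)c_1+\beta_1,\qquad p_1'=2(\alpha_2c_1+\beta_2),
$$

with $c_2$ obtained by exchange.

*External waves.* Let $w=\mathrm{Re}[(x^1+ix^2)e^{-i\Omega t}]^\ell$. Up to a small amplitude, the corotating scalar and tensor waves are

$$
\psi_e\ \text{ or }\ U_e=w\Big[1-\frac{\ell^2\Omega^2|\mathbf x|^2}{4\ell+6}\Big],\qquad
\mathbf A_e=\frac{|\mathbf x|^2\nabla\dot w-(2\ell+1)\mathbf x\,\dot w}{(\ell+1)(2\ell+3)},\tag{12}
$$

where $\mathbf A_e$ accompanies $U_e$. They keep the orbit circular. The term in the Lagrangian linear in the tensor wave is the mass multipole amplitude $M_\ell$, and the term linear in the scalar wave is $-D_\ell$. At Newtonian order, $M_\ell=\sum m_Az_A^\ell$ and $D_\ell=\sum m_A\alpha_Az_A^\ell$.

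At the bodies, $\dot U$, $\dot\psi$, $\mathbf v_A\cdot\nabla U$ and $\mathbf v_A\cdot\nabla\psi$ vanish. At $\mathbf x=z\mathbf n$,

$$
\begin{gathered}
\nabla\psi_e=\ell z^{\ell-1}(1-e_\ell\Omega^2z^2)\mathbf n,\qquad \mathbf g_e=\ell z^{\ell-1}(1+b_\ell\Omega^2z^2)\mathbf n,\qquad 4\mathbf H_e=\ell j_\ell\Omega z^\ell\mathbf e_3,\\
e_\ell=\frac{\ell(\ell+2)}{4\ell+6},\qquad b_\ell=\frac{\ell(6-\ell)}{4\ell+6},\qquad j_\ell=\frac{4\ell}{\ell+1}.
\end{gathered}\tag{13}
$$

*Worldline terms.* By Eq. (3), the fields of body 2 at body 1 are

$$
\mathbf g=-\frac{\mathbf n}{r^2}\big[\mu_2+m_2(\tfrac12v_2^2-4ra_2)\big],\qquad
\nabla\psi=\frac{\mathbf n}{r^2}\big(q_2+\tfrac12m_2\alpha_2v_2^2\big),\qquad \mathbf H=-\frac{m_2v_2}{r^2}\mathbf e_3 .\tag{14}
$$

The acceleration along $\mathbf n$ is $a_2=\bar\alpha m_1/r^2+\mathbf n\cdot\nabla(U_e-\alpha_2\psi_e)|_{\mathbf y_2}$. The part of Eq. (11) quadratic in these fields is

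$$
\frac{\lambda m_1m_2^2}{r^4}\Big\{c_1\big[1-\tfrac12v_1^2-3U_{(1)}-2U_{(2)}\big]+4\alpha_2(v_1-v_2)^2-8\alpha_+ra_2+p_1\psi_{(1)}+p_1'\psi_{(2)}\Big\},\tag{15}
$$

where $U_{(1)}=m_2/r+U_e(\mathbf y_1)$, $\psi_{(1)}=-m_2\alpha_2/r+\psi_e(\mathbf y_1)$, and similarly for body 2. The other worldline terms are products of Eqs. (13) and (14).

*Bulk terms.* Let $r_A=|\mathbf x-\mathbf y_A|$ and $\chi_A=1/r_A$. Terms in $\mathcal Q$ involving only one body are scaleless. Terms quadratic in both bodies reduce to $\int r_1^ar_2^b\,d^3x$ with even $a,b$ and $a+b\le-8$. These vanish because of the factor $1/\Gamma[(a+b+6)/2]$ in the Riesz formula [15].

Since $(\nabla\chi_2)^2\nabla\chi_2=\nabla(r_2^{-5}/5)$, the remaining terms without an external wave give

$$
\frac{2\lambda m_1m_2^3}{5r^5}\big(\kappa\alpha_2\alpha_+-\alpha_1-3\alpha_2-3\alpha_1\alpha_2^2-\alpha_2^3\big)+(1\leftrightarrow2).\tag{16}
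$$

With one external wave, two integrals occur. Let $w_k$ be the part of $w$ of degree $k$ about $\mathbf y_2$, evaluated at $\mathbf y_1$. For $\ell\le2$ we have $w_1=\ell rz_2^{\ell-1}$ and $w_2=(\ell-1)r^2$. Expanding $\chi_1$ in Legendre polynomials about $\mathbf y_2$ and integrating over $r_2<r$ and $r_2>r$ gives

$$
\begin{aligned}
I_a&=\int(\nabla\chi_2)^2\,\nabla\chi_1\cdot\nabla w=\sum_k\frac{4\pi k}{2k-3}\frac{w_k}{r^4},\\
I_b&=\int(\nabla\chi_1\cdot\nabla\chi_2)(\nabla\chi_2\cdot\nabla w)=\sum_k\frac{\pi k(3-k)}{2k-3}\frac{w_k}{r^4}.
\end{aligned}\tag{17}
$$

The coefficient of $\lambda m_1m_2^2$ in $\int\mathcal Q$ is

$$
\begin{aligned}
\text{tensor wave:}&\quad -(c_1+\alpha_1\alpha_2^2)(I_a+2I_b)+\kappa\alpha_2(\alpha_2I_a+2\alpha_1I_b),\\
\text{scalar wave:}&\quad (1+\alpha_2c_2)(I_a+2I_b)-\kappa(\alpha_1I_a+2\alpha_2I_b).
\end{aligned}
$$

*Multipole moments.* Adding the worldline and bulk terms gives, for $\ell=1,2$,

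$$
\begin{aligned}
\delta M_\ell&=\lambda m_1m_2\Big[-\frac{2\ell z_1^{\ell-1}}{r^2}\mathcal A+\frac{m_2}{r^4}\mathcal B\Big]_{(-1)^\ell},\\
\delta D_\ell&=-\lambda m_1m_2\Big[\frac{2\ell z_1^{\ell-1}}{r^2}\mathcal A'+\frac{m_2}{r^4}\mathcal B'\Big]_{(-1)^\ell},
\end{aligned}\tag{18}
$$

where

$$
\begin{aligned}
\mathcal A={}&\alpha_1\big[1+(b_\ell-\tfrac12)v_1^2+2v_2^2-j_\ell v_1v_2\big]+\alpha_2\big[1+(\tfrac32+b_\ell-j_\ell)v_1^2\big]\\
&-\frac{m_1}r\big[\bar\alpha(5\alpha_1+\alpha_2)+\alpha_1\beta_2\big]-\frac{m_2}r\big[\alpha_+(2+\bar\alpha+\kappa\alpha_2)+\alpha_2\beta_1\big],\\
\mathcal B={}&-c_1(3z_1^\ell+2z_2^\ell)-8\alpha_+w_1+(c_1+\alpha_1\alpha_2^2)(4w_1-6w_2)+2\kappa\alpha_2(c_1w_2-\alpha_+w_1),\\
\mathcal A'={}&1+(\tfrac32-e_\ell)v_1^2+2v_2^2-4v_1v_2-\frac{5\bar\alpha m_1}{r}-(2+\bar\alpha+\kappa\alpha_2)\frac{m_2}r,\\
\mathcal B'={}&p_1z_1^\ell+p_1'z_2^\ell+8\alpha_2\alpha_+w_1-(1+\alpha_2c_2)(4w_1-6w_2)+2\kappa(\alpha_+w_1-c_2w_2).
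\end{aligned}
$$

At LO only $\mathcal A=\alpha_+$ and $\mathcal A'=1$ survive, and Eq. (18) then holds for every $\ell$.

For the current moments, take $\mathbf A_e=\mathbf x\times\nabla\tilde w$. Here $\tilde w$ is a corotating harmonic polynomial of degree $\ell$, odd across the orbital plane, with $\nabla\tilde w=z^{\ell-1}\mathbf e_3$ at $\mathbf x=z\mathbf n$. Then $\mathbf H_e=-(\ell+1)\nabla\tilde w$, and the Lagrangian contains $4J_\ell$ with

$$
J_\ell=\Omega\sum m_Az_A^{\ell+1}-\frac{2(\ell+1)\lambda m_1m_2\Omega}{r^2}(\alpha_1z_2+\alpha_2z_1)(z_1^{\ell-1}-z_2^{\ell-1}).\tag{19}
$$

We also need the 1PN ST moments. They follow from the coupling $\sum(\mu_AU_e-4m_A\mathbf v_A\cdot\mathbf A_e-q_A\psi_e)$. With $B\neq A$ labelling the companion,

$$
\begin{aligned}
M_2^{ST}&=\sum m_Az_A^2\Big(1+\frac{19}{42}v_A^2-\frac{\bar\alpha m_B}r\Big),\\
D_\ell^{ST}&=\sum m_Az_A^\ell\Big[\alpha_A-\Big(\frac12+\frac{\ell^2}{4\ell+6}\Big)\alpha_Av_A^2-(\bar\alpha\alpha_A+\alpha_B\beta_A)\frac{m_B}r\Big].
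\end{aligned}\tag{20}
$$

*The orbit.* With $v=\Omega r$ and $\gamma=\bar\alpha m/r$, the 1PN ST Lagrangian [5,12] is

$$
L_{ST}=\sum m_A\Big(\frac{v_A^2}2+\frac{v_A^4}8\Big)+m\eta\gamma\Big[1+\frac{3+2\bar\gamma}2v^2-\frac{v_1v_2}2-\frac{1+B}2\gamma\Big].
$$

We add Eq. (15), its exchange and Eq. (16), with no external wave. Stationarity under a common shift of $z_1$ and $z_2$ gives $z_1=X_2r+\xi$ and $z_2=-X_1r+\xi$, with

$$
\frac{\xi}{\eta r}=\tfrac12X_{12}(v^2-\gamma)+\epsilon\gamma^4[X_2^2c_1]_- .\tag{21}
$$

The reduced Lagrangian is

$$
\frac L{m\eta}=\frac{v^2}2+\gamma+\frac{1-3\eta}8v^4+\frac{3+2\bar\gamma+\eta}2\gamma v^2-\frac{1+B}2\gamma^2+\epsilon\gamma^4\Big(C+C_vv^2+\frac{C_r\gamma}{\bar\alpha}\Big),\tag{22}
$$

where $C=[X_2c_1]_+$, $C_v=[4X_1\alpha_1-\frac12X_2^3c_1]_+$, and

$$
\begin{aligned}
C_r=-\Big[&\frac{X_2^2}{5}\big\{17\alpha_1+36\alpha_2+\alpha_2(5\alpha_1^2+16\alpha_1\alpha_2+2\alpha_2^2+5\beta_1)+\kappa\alpha_2(3\alpha_1+8\alpha_2)\big\}\\
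&+2\eta\alpha_1(11\bar\alpha+\beta_2)\Big]_+ .
\end{aligned}
$$

Solving $\partial L/\partial r=0$ at fixed $\Omega$ gives

$$
\begin{gathered}
r=r_N(1-\rho x)\big[1+\epsilon x^3(\tfrac43C+Rx)\big],\qquad r_N=\frac{\bar\alpha m}x,\qquad \rho=1+\frac{\bar\gamma+B-\eta}3,\\
R=C\Big(6+\frac{2\eta+16\bar\gamma+28B}9\Big)+\frac23C_v+\frac{5C_r}{3\bar\alpha}.
\end{gathered}\tag{23}
$$

The GB part of Eq. (21) is then $\epsilon x^4\Xi$, with $\Xi=2X_{12}C+[X_2^2c_1]_-$.

The GB part of the stationary Lagrangian is $m\eta\epsilon x^4(C+C_Ex)$, with $C_E=4\rho C+C_v+C_r/\bar\alpha$. The binding energy $E=\Omega\,dL/d\Omega-L$ is therefore

$$
E=-\frac{m\eta x}2\Big[1-\frac{9+\eta+8\bar\gamma-4B}{12}x-\epsilon x^3\Big(\frac{10}3C+\frac{14}3C_Ex\Big)\Big].\tag{24}
$$

Here and below, terms without the GB vertex are displayed only to the order needed for the NLO GB terms.

*Amplitudes at fixed frequency.* Define $\hat M_\ell=M_\ell/(m\eta r_N^\ell)$, $\hat D_\ell=D_\ell/(m\eta r_N^\ell)$ and $\hat J_\ell=J_\ell/(m\eta\Omega r_N^{\ell+1})$. Also let

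$$
k_\ell=X_2^{\ell-1}-(-X_1)^{\ell-1},\qquad s_\ell=\alpha_1X_2^{\ell-1}-\alpha_2(-X_1)^{\ell-1}.
$$

Equations (18), (19) and (23) give at LO, for all $\ell$,

$$
\begin{aligned}
\hat M_\ell&=k_\ell\big[1+\ell\epsilon x^3(\tfrac43C-2\bar\alpha\alpha_+)\big],\\
\hat D_\ell&=s_\ell+\ell\epsilon x^3(\tfrac43Cs_\ell-2\bar\alpha k_\ell),\\
\hat J_\ell&=k_{\ell+1}+(\ell+1)\epsilon x^3\big[\tfrac43Ck_{\ell+1}+2\bar\alpha(\alpha_1X_1-\alpha_2X_2)k_\ell\big].
\end{aligned}\tag{25}
$$

In the NLO part of Eq. (18) we may use the Newtonian orbit. This gives

$$
\delta M_2=\frac{\lambda m_1m_2}r(-4\alpha_++xm_*),\qquad
\delta D_1=-\frac{\lambda m_1m_2}{r^2}xd_1,\qquad
\delta D_2=-\frac{\lambda m_1m_2}r(4+xd_2),
$$

with

$$
\begin{aligned}
m_*={}&\frac1{21}\big[\alpha_1(78-164X_1+94X_1^2)\big]_+\\
&+\frac1{\bar\alpha}\big[\alpha_1(-1+5X_1-3X_1^2-5X_1^3)+X_2\alpha_2\{4\beta_1+\kappa(6\alpha_1+8\alpha_2)\}\big]_+,\\
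d_1={}&\frac85X_{12}+\frac1{\bar\alpha}\big[X_2(4\alpha_2c_2+2\kappa\alpha_1+X_2p_1-X_1p_1')\big]_-,\\
d_2={}&-\frac{2+134\eta}7+\frac{32\eta-2}{\bar\alpha}\\
&+\frac1{\bar\alpha}\big[X_2\{6\alpha_2c_2-8X_1\alpha_2^2+X_2^2p_1+X_1^2p_1'-4\kappa(1+X_1)\alpha_1-6\kappa\alpha_2\}\big]_+ .
\end{aligned}\tag{26}
$$

We add these to Eq. (20) and insert Eqs. (21) and (23). The amplitudes (25) then acquire the terms

$$
\hat M_2\to\hat M_2+xM^{(1)}+\epsilon x^4M^{(4)},\qquad \hat D_\ell\to\hat D_\ell+xD_\ell^{(1)}+\epsilon x^4D_\ell^{(4)}\quad(\ell=1,2).
$$

The ST coefficients are $M^{(1)}=-2\rho-\frac{23}{42}+\frac9{14}\eta$ and $D_\ell^{(1)}=-\ell\rho s_\ell-t_\ell-u_\ell$, where

$$
t_1=\tfrac35s_3,\qquad t_2=\tfrac{11}{14}s_4,\qquad u_\ell=\big[X_2^\ell(\alpha_1+\alpha_2\beta_1/\bar\alpha)\big]_{(-1)^\ell}.
$$

The NLO GB coefficients are our main result:

$$
\boxed{\begin{aligned}
M^{(4)}&=2R+C\Big(\frac{68}{63}-\frac{32}7\eta-\frac{16}3\rho\Big)+\bar\alpha(m_*-4\rho\alpha_+),\\
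D_1^{(4)}&=\alpha_-\Big(R-\frac43\rho C\Big)-4Ct_1+(X_1\alpha_1+X_2\alpha_2)\Xi-\bar\alpha d_1,\\
D_2^{(4)}&=2s_2\Big(R-\frac83\rho C\Big)-\frac43C(4t_2+u_2)+2\eta\alpha_-\Xi-\bar\alpha(4\rho+d_2).
\end{aligned}}\tag{27}
$$

*Fluxes.* With $\mathcal F_N=32\eta^2x^5/(5\bar\alpha^2)$, the multipole flux formulas [12,15] give

$$
\begin{aligned}
\frac{\mathcal F_T}{\mathcal F_N}&=\hat M_2^2+x\Big(\frac{1367}{1008}\hat M_3^2+\frac1{36}\hat J_2^2\Big),\\
\frac{\mathcal F_S}{\mathcal F_N}&=\frac5{96x}\hat D_1^2+\frac16\hat D_2^2+\frac{1367}{3360}x\hat D_3^2 .
\end{aligned}\tag{28}
$$

These contain all GB terms of the tensor flux through 4PN order and of the scalar flux through 3PN order. Further scalar terms at 3.5PN and 4PN order are proportional to $\alpha_-$. For equal charges, the GB part of the total flux is therefore complete through 4PN order.

***Gravitational wave phasing.*** Assuming energy balance, the stationary-phase Fourier phase $\Psi$ at GW frequency $\Omega/\pi$ obeys

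$$
\frac{d^2\Psi}{d\Omega^2}=-\frac{2\,dE/d\Omega}{\mathcal F_T+\mathcal F_S}.\tag{29}
$$

Equations (24) and (28) make this explicit at any coupling, in both dipole-driven and quadrupole-driven inspirals.

For BHs at small coupling, $\alpha_A=-\lambda/(2m_A^2)$ and $\beta_A=O(\alpha)$ [5]. At order $\alpha^2$ in the observables, $\epsilon=\lambda/m^2$ and only terms at most linear in the charges are needed. The coefficients become

$$
\begin{gathered}
C=-\frac{\epsilon(1-\eta)}{2\eta^2},\qquad R=\frac{\epsilon(139-319\eta)}{18\eta},\qquad C_E=-\frac{\epsilon(3-217\eta+619\eta^2)}{60\eta^2},\\
m_*=-\frac{\epsilon(57-173\eta-43\eta^2)}{42\eta^2},\qquad M^{(4)}=\frac{\epsilon(349+1785\eta-4345\eta^2)}{126\eta^2},\\
D_1^{(4)}=-\frac85X_{12},\qquad D_2^{(4)}=-\frac{12}7-\frac{242}{21}\eta .
\end{gathered}
$$

The GB parts of the fluxes are then

$$
\frac{\delta\mathcal F_T}{\mathcal F_N}=\frac{\epsilon^2x^3}{\eta^2}\Big[\frac43(1-4\eta)+\Big(\frac{797}{168}+\frac{313}{14}\eta-\frac{97}3\eta^2\Big)x\Big],\tag{30}
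$$

$$
\frac{\delta\mathcal F_S}{\mathcal F_N}=\frac{\epsilon^2x^3}{\eta^2}\Big[-\frac{1-4\eta}{12}+\frac23(1-3\eta)+O(x)\Big].\tag{31}
$$

The first term in Eq. (31) comes from the NLO dipole and the second from the LO scalar quadrupole. The LO dipole correction is of order $\alpha^4$.

By Eqs. (24), (30) and (31), the GB terms change Eq. (29) by the relative amount $\epsilon^2x^3(57+4\eta)/(12\eta^2)$. Integrating twice gives the complete leading GB term in the phase, for any mass ratio:

$$
\Psi_{GB}=-\frac{5\epsilon^2}{128\eta^3}(57+4\eta)\,x^{1/2}.\tag{32}
$$

For equal masses we can go one order further. The dipole and octupoles vanish, $s_2=-2\epsilon$ and $D_2^{(1)}=425\epsilon/84$. Keeping the GR and GB terms,

$$
\begin{aligned}
\frac{dE}{dx}&\propto1-\frac{37}{24}x+\epsilon^2x^3\Big(80-\frac{469}6x\Big),\\
\frac{\mathcal F_T+\mathcal F_S}{\mathcal F_N}&=1-\frac{373}{84}x+\epsilon^2x^3\Big(\frac83+\frac{8147}{63}x\Big).
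\end{aligned}
$$

The relative GB change in Eq. (29) is $\epsilon^2x^3\big(\frac{232}3+\frac{16151}{126}x\big)$. Up to terms constant or linear in frequency, this gives

$$
\Psi_{GB}^{\,m_1=m_2}=\frac{3\epsilon^2}{32x^{5/2}}\Big(-\frac{4640}3x^3+\frac{161510}{189}x^4\ln x\Big).\tag{33}
$$

***Gravitational wave polarizations.*** At distance $d$ and orbital phase $\Phi$, in the conventions of [15], the oscillating part of the tensor waveform is

$$
h_+-ih_\times=\frac{2m\eta x}{d}\sqrt{\frac{16\pi}5}\sum_{\ell,m'}\hat H_{\ell m'}e^{-im'\Phi}\,{}_{-2}Y_{\ell m'},
$$

with $\hat H_{\ell,-m'}=(-1)^\ell\hat H_{\ell m'}^*$. Each mode is its GR counterpart with the multipole amplitude replaced by ours:

$$
\begin{gathered}
\hat H_{22}=\hat M_2,\qquad \hat H_{21}=-\frac i3x^{1/2}\hat J_2,\qquad \hat H_{33}=\frac{3i}4\sqrt{\frac{15}{14}}\,x^{1/2}\hat M_3,\qquad \hat H_{31}=-\frac{i\,x^{1/2}\hat M_3}{12\sqrt{14}},\\
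\hat H_{32}=\frac13\sqrt{\frac57}\,x\hat J_3,\qquad \hat H_{44}=-\frac89\sqrt{\frac57}\,x\hat M_4,\qquad \hat H_{42}=\frac{\sqrt5}{63}\,x\hat M_4 .
\end{gathered}\tag{34}
$$

These modes contain all GB terms through relative order $x^4$.

***Impact of the new terms on GWs.*** For BHs of comparable mass, the new term dominates the GB correction to the tensor flux. At order $\alpha^2$, the LO term in Eq. (30) vanishes for equal masses. For mass ratio $1/2$, the bracket is approximately $0.15+8.1x$, so the NLO term is the larger one once $x>0.02$.

For equal masses, the NLO term increases the GB correction to $dt/d\Omega$ by a factor $1+1.66x$, or 17% at $x=0.1$. The NLO dipole has a smaller effect: without it, the factor $57+4\eta$ in Eq. (32) would be $56+8\eta$.

Our LO orbital radius agrees with Eq. (25) of [8]. Our LO energy and tensor flux differ from those in the December 2020 version of [6]. With $\mathcal S_\pm=\alpha_\pm/(2\sqrt{\bar\alpha})$, we find at LO

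$$
\frac{\delta\mathcal F_T}{\mathcal F_N}=\frac{16\lambda x^3}{m^2\bar\alpha^{5/2}}\Big(\frac{3\mathcal S_++X_{12}\mathcal S_-}{3\bar\alpha}-\mathcal S_+\Big).
$$

The expression in [6] contains a term linear in $\mathcal S_-$ with no factor of the mass difference. Such a term is excluded by symmetry under exchange of the bodies.

***Conclusions.*** We have extended the GB terms in the radiation from circular binaries to NLO, for arbitrary masses, charges and coupling function. The tensor waveform and flux now include them through 4PN order. The total flux includes them through 3PN order in general, and through 4PN order for equal charges. Equation (11) also applies to eccentric and hyperbolic orbits.

Two limitations remain. For unequal charges, the 4PN GB phase also needs the scalar dipole at the following order, which we have not computed. In addition, our coefficients are not the whole 3PN and 4PN deviations from GR. The point-particle ST terms at those orders, scalar tides [4,8] and horizon absorption must be added to them.

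***Appendix: consistency checks.*** The derivation above does not rely on these checks.

*Mass dipole.* For $\ell=1$ on the Newtonian orbit, all terms in $\kappa$ and $\beta_A$ cancel in Eq. (18), leaving

$$
\delta M_1=-\frac{\lambda m_1m_2}{r^4}\big[m_2c_1(3z_1+2z_2)\big]_- .
$$

Adding $M_1^{ST}=\sum m_Az_A(1+v_A^2-\bar\alpha m_B/r)$ and using Eqs. (21) and (23) gives zero, as momentum conservation requires.

*Static black hole.* Let $u$ be the BH mass divided by the areal radius. The correction to $g_{tt}$ found in [16] is proportional to $u^3(1+26u+\frac{66}5u^2+\dots)$. A minimally coupled scalar with the same charge accounts for $u^3(1+2u+\frac{18}5u^2)$. The remainder shifts the stationary Lagrangian of a neutral test body by a multiple of $x^4(1+\frac{19}{10}x)$. In this limit our coefficients give $C_E/C=19/10$.

*Scattering.* For noncircular orbits, Eq. (11) adds $-2c_1(\mathbf n\cdot\mathbf v_2)^2-4\alpha_2\dot r^2$ inside the braces of Eq. (15). For a test body 1 with Lorentz factor $\Gamma$ near 1, the $G^3$ GB term of the scattering angle is then proportional to

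$$
\frac{3\bar\alpha c_1}{\Gamma^2-1}+C_r+(10-\bar\alpha)c_1+16\bar\alpha\alpha_2 .
$$

This matches the low-velocity expansion of [11] for arbitrary $\alpha_A$, $\beta_A$ and $\kappa$.

*Scalar dipole.* Take $\alpha_A=0$ and $m_1\ll m_2$. In Zerilli's gauge, the dipolar metric perturbation of body 2 vanishes inside the orbit and is pure gauge outside it [17]. Its coupling to the conserved stress tensor linear in $\lambda\psi_e$ therefore reduces to a surface integral at the orbital radius.

In Schwarzschild coordinates, the radial part of $\psi_e$ is $r-m_2-\Omega^2(r^3+7m_2r^2)/10+\Omega^4r^5/280$, and the background scalar satisfies $\partial_r\phi=4\lambda m_2^2/[r^4(r-2m_2)]$. The surface integral gives

$$
\delta D_1=\tfrac43\lambda m_1\Omega^2\big(m_2+\tfrac15\Omega^2r^3\big)=\tfrac85\lambda m_1m_2\Omega^2,
$$

in agreement with Eq. (26).

*Mass quadrupole.* A Schwarzschild BH of mass $m_2$ in a static tidal field $U_e=\varrho^2P_2(\cos\theta)$ has $\mathcal R_{GB}=48m_2^2/\varrho^6+96m_2P_2/\varrho^3$ in Regge-Wheeler gauge, where $\varrho=r+m_2$. Solving the scalar equation and evaluating the action of a test charge at rest on the axis gives

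$$
\delta M_2=\lambda m_1\alpha_1\Big(-\frac{4m_2}r+\frac{3m_2^2}{r^2}\Big).
$$

This is Eq. (18) with $z_2=v_A=\alpha_2=0$.
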